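# The critical coupling of sparse random Kuramoto networks: a staircase law and log log n divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** On large dense random networks, a continuum equation predicts the coupling needed to phase-lock Kuramoto oscillators with bounded random frequencies. We determine what replaces this prediction on sparse networks. On random $d$-regular graphs with $n$ vertices and $d$ above a constant, the critical coupling has order $1+\log\log n/\log d$. In particular, at fixed degree, no fixed strong coupling supports a stable phase-locked state once $n$ is large, although the frequencies are bounded and every cut has ample capacity. When $d^R\ll\log n\ll d^{R+1}$ for an integer $R$, the critical coupling converges to an explicit constant $K_R$. The continuum prediction is the lowest step $K_0$ of this staircase. The obstruction to locking is a rare frequency pattern whose phases cancel the restoring force at its centre.

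## 1 Introduction

Power grids and populations of pacemaker cells rely on unlike oscillators settling on a common frequency. How strong the interaction must be for this to happen is usually studied in the Kuramoto model [16]. On a $d$-regular graph with $n$ vertices it reads

$$\dot\theta_x=\omega_x+\frac Kd\sum_{y\sim x}\sin(\theta_y-\theta_x).\tag{1.1}$$

We take the frequencies $\omega_x\in[-1,1]$ to be independent and identically distributed. A solution is *phase-locked* if its phase differences are constant. In the spirit of [12], the *critical coupling* $K_{\mathrm{crit},n}$ is the infimum of those $K_*$ for which a stable phase-locked solution exists at every $K\ge K_*$.

All-to-all coupling is well understood. Ermentrout [9] computed the threshold $K_0$ of the continuum model, and Mirollo and Strogatz [21] analyzed the stability of the locked state; see also [7]. Bramburger and Holzer [2] used graphons to show that hyperbolic states and saddle-node bifurcations of the continuum model persist on dense random networks. Ling [18] gave sufficient conditions on dense graphs and asked for sharper ones on random graphs.

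Much less is known for sparse networks. Strogatz and Mirollo [24] showed that large lattices with random frequencies fail to lock, because some region has a greater frequency excess than its boundary can carry. Random regular graphs are expanders, so they have no such region. Simulations find that sparse random coupling locks robustly [22], and *identical* oscillators on good expanders synchronize from almost every initial condition [1]. For nonidentical oscillators, the tests of [8, 13] are based on the linearized flow and concern sufficient conditions for locking. We know of no earlier result that decides whether $K_{\mathrm{crit},n}$ stays bounded on a random graph of fixed degree.

In this paper we show that it does not. For symmetric frequency laws and degrees above a constant, the following statements hold with probability tending to one.

1. The critical coupling has order $1+\log\log n/\log d$. For every $K$ between a constant and a multiple of $\log\log n/\log d$, all phase-locked solutions are linearly unstable.
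2. If $d\to\infty$ and $d^R\ll\log n\ll d^{R+1}$, then $K_{\mathrm{crit},n}$ converges to an explicit constant $K_R$. For uniform frequencies $K_0,K_1,K_2,K_3\approx1.27,\ 1.50,\ 2.03,\ 2.63$.

Informally, every frequency pattern of depth $R$ occurs somewhere in the graph once $d^R\ll\log n$. A branch of fast oscillators twists the phase by about $1/K$ per generation, and a branch of slow ones twists it the other way. If the branches at a vertex arrive with opposite phases, their forces cancel and the vertex cannot be held.

Two difficulties must be overcome to prove this. First, no local pattern obstructs locking under all boundary conditions, so we must control the surroundings of the pattern in *every* stable state. Second, at fixed degree the neighbours of a vertex yield to it, and this leaves a residual pinning force. We remove that force with a hierarchy of branches that cancels its Fourier modes. The twisting has a linear counterpart in the logarithmic congestion of electrical flows on expanders [10, 15]. Our use of local order parameters follows [23].

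The paper is organized as follows. Section 2 gives the background, Section 3 states the results, and Section 4 applies them to random regular graphs. Sections 5–9 contain the proofs, and Section 10 discusses what remains open.

## 2 Expanders and Locked States

Let $G$ be a simple $d$-regular graph on a set $V$ of $n$ vertices. For $f:V\to\mathbb C$ put
$$\langle f\rangle=\frac1n\sum_xf_x,\quad \|f\|=\langle|f|^2\rangle^{1/2},\quad |f|_2=\sqrt n\,\|f\|,\quad Pf(x)=\frac1d\sum_{y\sim x}f_y,\quad P_0f=Pf-\langle f\rangle .$$
We call $G$ a *$\lambda$-expander* if $\|P_0f\|\le\lambda\|f\|$ for all $f$. In that case
$$|P^kf(v)|\le|\langle f\rangle|+\lambda^k|f|_2\le(\lambda^k+n^{-1/2})|f|_2 .\tag{2.1}$$

A *locked state for* $h\in\mathbb R^V$ is a solution of
$$\frac1d\sum_{y\sim x}\sin(\theta_x-\theta_y)=h_x,\qquad x\in V.\tag{2.2}$$
Write $\kappa=1/K$ and $\bar\omega=\langle\omega\rangle$. The phase-locked solutions of (1.1) are $\theta+\bar\omega t$, where $\theta$ is a locked state for $h=\kappa(\omega-\bar\omega)$. The linearization is a negative multiple of the form
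$$Q(u)=\sum_{\text{edges }xy}\cos(\theta_x-\theta_y)(u_x-u_y)^2 .$$
The state is *stable* if $Q(u)>0$ for all nonconstant $u$, and *weakly stable* if $Q\ge0$.

Put $z=e^{i\theta}$, and let $Z=Pz$ be the local field. Then (2.2) says that $z_x\bar Z_x=a_x+ih_x$ with $a_x$ real. Define
$$\Phi(h,Z)=\frac Z{|Z|}\exp\Big(i\arcsin\frac h{|Z|}\Big),\qquad |h|\le|Z|,\ Z\ne0 .$$

**Lemma 2.1.** *Let $\theta$ be a locked state for $h$ on a $\lambda$-expander.*

*(i) For real $u$ we have $\big|Q(u)/(dn)-\langle au^2\rangle+|\langle uz\rangle|^2\big|\le\lambda\|u\|^2$.*

*(ii) We have $|h_x|\le|Z_x|$. If $\theta$ is weakly stable, then $a_x\ge0$, and so $z_x=\Phi(h_x,Z_x)$ whenever $Z_x\neq0$.*

*(iii) If $\theta$ is weakly stable and $|Z'|\ge|h'|+\varepsilon$, then $|z_x-\Phi(h',Z')|\le C_\varepsilon(|h_x-h'|+|Z_x-Z'|)$.*

*Proof.* Part (i) follows from the identity $Q(u)/(dn)=\langle au^2\rangle-\langle u\bar z\,P(uz)\rangle$. For (ii), note that $Q(\mathbf 1_x)=d\,a_x$. Part (iii) is trivial if the bracket on the right exceeds $\varepsilon/2$. Otherwise use the bounded derivative of $\Phi$ on $\{|Z|\ge|h|+\varepsilon/2\}$. ∎

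## 3 Main Results

We consider a sequence of graphs with $n\to\infty$ and $d=d(n)$, and put
$$\ell=\frac{\log\log n}{\log d}.$$
An event holds *with high probability* (w.h.p.) if its probability tends to one.

**Hypothesis 1.** *For some constant $C_0\ge1$, the graph is a $\lambda$-expander with $\lambda=C_0/\sqrt d$. For at least $n/2$ vertices, the ball of radius $\lfloor\ell\rfloor$ induces a tree.*

**Hypothesis 2.** *We have $\omega_x=\Omega(X_x)$, where the $X_x$ are independent and uniform on $[0,1]$. The function $\Omega$ is odd about $1/2$, is $\Lambda$-Lipschitz, and has range $[-1,1]$.*

This covers the uniform, truncated Cauchy and arcsine laws considered in [2]. It implies that $\mathbb P(|\omega_x-a|\le\tau)\ge\tau/\Lambda$ for $|a|\le1$ and $\tau\le1$.

The vector $\omega$ is a $\Lambda$-Lipschitz image of a standard Gaussian vector. Hence, by [17], if $g$ is $A$-Lipschitz for $|\cdot|_2$ and $\mathbb P(\omega\in\mathcal G)\ge1/2$, then
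$$\mathbb P(g(\omega)-\mathbb Eg>u)\le e^{-u^2/(2\Lambda^2A^2)},\qquad \mathbb P(\operatorname{dist}(\omega,\mathcal G)>\Lambda u)\le e^{-u^2/2}.\tag{3.1}$$
We also use without comment that the empirical law of $\omega$ converges, and that $|\bar\omega|\le(\log n/n)^{1/2}$ w.h.p.

**Theorem 3.1.** *Assume Hypotheses 1 and 2. There are positive constants $d_0,K^\sharp,c,C$, depending only on $C_0$ and $\Omega$, such that the following hold w.h.p. when $d\ge d_0$.*

*(a) For every $K\ge C(1+\ell)$, system (1.1) has a stable locked state.*

*(b) For every $K\in[K^\sharp,c\ell]$, system (1.1) has no weakly stable locked state.*

*Consequently $K_{\mathrm{crit},n}$ lies w.h.p. between two constant multiples of $1+\ell$.*

The last sentence also uses the bound $K_{\mathrm{crit},n}\ge\max_x|\omega_x-\bar\omega|\ge1/2$, which holds w.h.p. and covers the case $c\ell<K^\sharp$.

To state the exact limits, let $\varrho(s)=\mathbb E\sqrt{1-s^2\omega_x^2}$. The function $s\varrho(s)$ is strictly concave on $[0,1]$, and Ermentrout's threshold is given by
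$$1/K_0=\max_{0\le s\le1}s\varrho(s).$$
For $K>K_0$, let $s(K)$ be the smallest root of $s\varrho(s)=1/K$, and put
$$r(K)=\varrho(s(K)),\qquad\alpha(K)=\arcsin s(K),\qquad\beta(K)=\arcsin(1/K).$$
Thus $r$ is the order parameter of the continuum locked state, and $\alpha$ is its largest phase. Both $\alpha$ and $\beta$ decrease in $K$. For $R\ge1$ define
$$K_R=\inf\{K>K_0:\ \alpha(K)+R\,\beta(K)<\pi/2\}.\tag{3.2}$$

**Theorem 3.2.** *Assume Hypotheses 1 and 2, let $d\to\infty$, and fix an integer $R\ge0$.*

*(a) If $d^{R+1}/\log n\to\infty$ and $K_*>K_R$, then w.h.p. (1.1) has a stable locked state for every $K\ge K_*$.*

*(b) If $d^R/\log n\to0$, $K<K_R$ and $K\notin\{K_0,\dots,K_{R-1}\}$, then w.h.p. (1.1) has no weakly stable locked state at coupling $K$.*

*Consequently, if $d^R\ll\log n\ll d^{R+1}$, then $K_{\mathrm{crit},n}\to K_R$ in probability.*

## 4 Applications to Random Regular Networks

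A uniformly random $d$-regular graph with $3\le d\le n/2$ satisfies Hypothesis 1 w.h.p., with an absolute constant $C_0$. The eigenvalue bound is proved in [11, 3, 6, 25] for successive ranges of $d$. The tree condition is vacuous for $d>\log n$. For smaller $d$, the expected number of cycles of length at most $2\ell+1$ is $(\log n)^{O(1)}$ by [20], and each such cycle affects $(\log n)^{O(1)}$ balls. This gives the following.

**Corollary 4.1.** *Theorems 3.1 and 3.2 hold on random $d$-regular graphs with $d_0\le d\le n/2$, with frequencies independent of the graph. In particular, $K_{\mathrm{crit},n}$ has order $\log\log n$ for each fixed $d\ge d_0$.*

Cuts cannot detect this divergence. Summing (2.2) over a set $S$ gives the necessary condition
$$K\ge d\,\Big|\sum_{x\in S}(\omega_x-\bar\omega)\Big|\Big/|\partial S|.$$
On a $\lambda$-expander, the right side never exceeds $2/(1-\lambda)$.

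For uniform frequencies, the equation $s\varrho(s)=1/K$ becomes $2\alpha+\sin2\alpha=4/K$. If $d=(\log n)^\gamma$, Theorem 3.2 gives these limits.

| Exponent | Limit of $K_{\mathrm{crit},n}$ |
|---|---|
| $\gamma>1$ | $K_0=4/\pi\approx1.27$ |
| $1/2<\gamma<1$ | $K_1\approx1.50$ |
| $1/3<\gamma<1/2$ | $K_2\approx2.03$ |
| $1/4<\gamma<1/3$ | $K_3\approx2.63$ |

In general $K_R\sim2R/\pi$ as $R\to\infty$.

For uniform frequencies, $s\varrho(s)$ is maximal at $s=1$. This is the case in which [2] finds a bifurcation from the essential spectrum. In that case $\alpha(K)\to\pi/2$ as $K\downarrow K_0$, so $K_1>K_0$. The continuum prediction is then correct for $d\gg\log n$ and wrong for $1\ll d\ll\log n$.

## 5 The Reference State

We compare locked states with the unique solution of a truncated problem.

Fix $\kappa_*<1/K_0$ and $c_0$ with $\kappa_*<c_0<r(1/\kappa_*)$, and put $c_1=(\kappa_*+c_0)/2$. For Theorem 3.1 we always take $\kappa_*=1/4$ and $c_0=1/2$. This is allowed because $\varrho(s)\ge\sqrt{1-s^2}$. Let
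$$\tilde\Phi(h,Z)=\Phi\big(h^\flat,\ \max(\operatorname{Re}Z,c_0)+i\operatorname{Im}Z\big),$$
where $h^\flat$ is $h$ truncated to $[-c_1,c_1]$. The map $\tilde\Phi$ is globally Lipschitz in each variable, with some constant $L\ge1$.

For $\kappa\le\kappa_*$, write $r=r(1/\kappa)$, with $r=1$ at $\kappa=0$. Put $F(m)=\mathbb E\Phi(\kappa\omega_x,m)=\varrho(\kappa/m)$. Then $F(r)=r$ and $F'(r)=1-(s\varrho)'/\varrho<1$. So there is $q<1$ such that, for all small $\delta>0$ and all $\kappa\le\kappa_*$,
$$r\ge c_0+4\delta,\qquad\kappa(1+\delta)\le c_1,\qquad 0\le F'\le q\ \text{ on }[r-2\delta,r+2\delta].$$

Constants $c,C$ may depend on $C_0,\Omega,\kappa_*,c_0,\delta$, and in Theorem 3.2 on $R$. The degree $d$ is always large in terms of these constants.

For $h\in\mathbb R^V$ and $m\in\mathbb R$, the *reference state* is defined by
$$\tilde Z=m+P_0\tilde z,\qquad\tilde z=\tilde\Phi(h,\tilde Z).\tag{5.1}$$
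This is a contraction with factor $L\lambda\le1/2$. Writing $\nu=\langle\tilde z\rangle-m$, we have $\tilde Z=P\tilde z-\nu$ and $\|\tilde Z-m\|\le\lambda$. For two sets of data,
$$|\tilde Z-\tilde Z'|_2\le C\lambda|h-h'|_2+2\sqrt n|m-m'|,\qquad|\tilde z-\tilde z'|_2\le C|h-h'|_2\ \text{ if }m=m'.\tag{5.2}$$
Throughout this section, $f=(|\tilde Z-m|-\delta)_+$.

**Lemma 5.1.** *Let $\kappa\le\kappa_*$, $|m-r|\le\delta$ and $h=\kappa\omega\mathbf 1_{V\setminus U}$, where either $U=\emptyset$ or $\kappa$ is sufficiently small. Then $\mathbb E\tilde Z_x$ is real for every $x$, and*
$$\mathbb P\big(P^kf(x)>e^{-cK^2d}+u\big)\le\exp\Big(-\frac{cu^2}{\lambda^2(\lambda^k+n^{-1/2})^2}\Big).\tag{5.3}$$
*If $U=\emptyset$, then also $\mathbb E|\tilde Z_x-m|\le C\lambda$.*

*Proof.* Consider the iterates $Z^0=m$ and $Z^{t+1}=m+P_0\tilde\Phi(h,Z^t)$. Each is $C\lambda\kappa$-Lipschitz in $\omega$ and satisfies $\|Z^t-m\|\le\lambda$. Replacing $\omega$ by $-\omega$ conjugates $Z^t$, so $m_x^t=\mathbb EZ^t_x$ is real. By (3.1), $\mathbb E|Z_x^t-m^t_x|\le C\lambda$.

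Let $\varepsilon=\lambda$ if $U=\emptyset$, and $\varepsilon=\lambda+\kappa^2$ otherwise. While $\max_x|m^t_x-m|\le\delta/2$, we have
$$\mathbb E\tilde\Phi(h_x,Z_x^t)=F(m_x^t)+O(\varepsilon),\qquad\mathbb E\langle\tilde\Phi(h,Z^t)\rangle=F(m)+O(\varepsilon).$$
Hence $\max|m_x^{t+1}-m|\le q\max|m^t_x-m|+C\varepsilon$. Induction gives $|\mathbb E\tilde Z_x-m|\le C\varepsilon\le\delta/2$.

Now (3.1) gives $\mathbb Ef_x\le e^{-cK^2d}$. By (2.1) and (5.2), $P^kf(x)$ is $C\lambda(\lambda^k+n^{-1/2})$-Lipschitz in $\omega$, which proves (5.3). ∎

The next lemma bounds the twist that $R$ generations can produce. Put
$$\gamma_j=\alpha(K)+5L\delta+j\arcsin(\kappa(1+\delta)),\qquad\mathcal A_j=\{e^{i\theta}:|\theta|\le\gamma_j\}.$$
Call $R$ *admissible* at $K$ if $R=0$ or $\gamma_{R-1}\le\arccos(c_0+2\delta)$.

Suppose $K_*>K_R$ and $R\ge1$. Then $\cos(\alpha+(R-1)\beta)>1/K_*$ at $K_*$. So, with $\kappa_*=1/K_*$, we can choose $c_0$ and then $\delta$ to make $R$ admissible at all $K\ge K_*$.

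**Lemma 5.2.** *Let $\kappa\le\kappa_*$, $|m-r|\le\delta$ and $\max|h_x|\le\kappa(1+\delta)$, and let $R$ be admissible. With $e_x=L^R(P^Rf(x)+R|\nu|)$, we have*
$$\operatorname{Re}\tilde Z_x\ge c_0+2\delta-e_x,\qquad\operatorname{dist}(\tilde z_x,\mathcal A_R)\le Le_x .$$

*Proof.* If $|\zeta-m|\le\delta$, then $\tilde\Phi(h_x,\zeta)\in\mathcal A_0$. Therefore $\operatorname{dist}(\tilde z,\mathcal A_0)\le Lf$. Together with $m-\delta\ge c_0+2\delta$, this settles the case $R=0$.

For $j<R$, let $\mathcal C_j=\{|\zeta|\le1,\ \operatorname{Re}\zeta\ge\cos\gamma_j\}$ be the convex hull of $\mathcal A_j$. We claim that $\tilde\Phi(h_x,\mathcal C_j)\subset\mathcal A_{j+1}$.

Let $\zeta\in\mathcal C_j$, let $e^{i\theta}=\Phi(h_x,\zeta)$ with $|\theta|\le\pi$, and write $|h_x|=\sin\beta'$. Then $\operatorname{Re}\zeta=a\cos\theta+h_x\sin\theta$ with $0\le a\le\cos\beta'$. Since $\operatorname{Re}\zeta>|h_x|$, we must have $\cos\theta\ge0$. It follows that $\cos\gamma_j\le\cos(|\theta|-\beta')$, so $|\theta|\le\gamma_j+\beta'$. This proves the claim.

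By convexity and the claim,
$$\operatorname{dist}(\tilde Z,\mathcal C_j)\le P\operatorname{dist}(\tilde z,\mathcal A_j)+|\nu|,\qquad\operatorname{dist}(\tilde z,\mathcal A_{j+1})\le L\operatorname{dist}(\tilde Z,\mathcal C_j).$$
Iterating these two inequalities proves the lemma. ∎

Finally we fix a self-consistent value of $m$. For $h=\kappa\omega$, the expectation $\mathbb E\langle\tilde z\rangle$ is real, continuous in $m$, and equal to $F(m)+O(\lambda)$. Hence $\mathbb E\nu=0$ for some $m_\kappa$ with $|m_\kappa-r|\le C\lambda$. For $m=m_\kappa$ and $h=\kappa\omega\mathbf 1_{V\setminus U}$ with $|U|\le\log n$, (3.1) and (5.2) give
$$\mathbb P(|\nu|>n^{-1/3})\le C\exp(-cn^{1/3}).\tag{5.4}$$

## 6 Proof of Theorems 3.1(a) and 3.2(a)

For Theorem 3.2(a), choose the constants so that $R$ is admissible at all $K\ge K_*$. For Theorem 3.1(a), take $R=\lfloor3\ell\rfloor$ and $K_*=C(1+\ell)$. With $\delta$ small and $C$ large, $R$ is again admissible at all $K\ge K_*$. Since $L\lambda\le d^{-1/4}$, in both cases
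$$L^Re^{-cK_*^2d}\le\delta/2,\qquad L^R\lambda(\lambda^R+n^{-1/2})\sqrt{\log n}\to0 .\tag{6.1}$$

Let $0\le\kappa\le1/K_*$ and $h=\kappa(\omega-\bar\omega)$. Call a locked state for $h$ *regular* if $m=\langle z\rangle$ is real and
$$|m-r|\le\delta/2,\qquad\operatorname{Re}Z_x\ge c_0,\qquad a_x\ge0\quad\text{for all }x.$$
We show that w.h.p. every regular state satisfies these inequalities strictly and is stable.

A regular state solves (5.1) with $\nu=0$. Apply (5.3) at every vertex and at every point $(\kappa',m')$ of a $1/n$-net of the parameters, with $u=C\lambda(\lambda^R+n^{-1/2})\sqrt{\log n}$. For $C$ large, all these bounds hold together w.h.p.

By (5.2), $Z$ is within $|\cdot|_2$-distance $C\lambda\sqrt{\log n}$ of the reference field for a nearest pair $(\kappa'\omega,m')$. Then (2.1) and (6.1) give $L^RP^Rf(x)\le\delta$ for all $x$. Lemma 5.2 yields $\operatorname{Re}Z_x\ge c_0+\delta$. In particular $a_x\ge a_*:=(c_0^2-c_1^2)^{1/2}$.

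Since $\|Z-m\|\le\lambda$, we have, uniformly in $\kappa$,
$$m=F(m)+O(\lambda)+o(1),\qquad\langle\sin^2\theta/a\rangle=F'(m)+O(\lambda)+o(1).$$
The first relation gives $|m-r|<\delta/2$. The second gives $\langle\sin^2\theta/a\rangle\le(1+q)/2$.

If $\langle u\cos\theta\rangle=0$, then $|\langle uz\rangle|^2\le\frac{1+q}2\langle au^2\rangle$ by Cauchy–Schwarz. Lemma 2.1(i) then gives
$$Q(u)/(dn)\ge\big(\tfrac{1-q}2a_*-\lambda\big)\|u\|^2 .$$
This hyperplane does not contain the nonzero constants, and adding a constant does not change $Q$. So the state is stable.

Consider the set of $\kappa\in[0,1/K_*]$ that have a regular state. It contains $0$, where $z\equiv1$. It is closed by compactness. It is open by the implicit function theorem modulo rotations. Hence it is the whole interval. ∎

## 7 Comparison with Weakly Stable States

From now on, $z$ is any weakly stable locked state for a vector $h$ with $\max|h_x|\le c_1$, rotated so that $m=\langle z\rangle\ge0$. All reference states use the parameter $m_\kappa$, and $\tilde z$ denotes the one for $\kappa\omega$. For a reference state $z'$ with field $Z'$ and offset $\nu'$, put
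$$B(z')=\{x:\operatorname{Re}Z'_x<c_0+\delta\}.$$

The first lemma is proved in Appendix A.

**Lemma 7.1.** *(i) We have $1-m\le2(\lambda+\max|h_x|)$.*

*(ii) Let $K$ be fixed, $d\to\infty$ and $h=\kappa(\omega-\bar\omega)$, with no restriction on the size of $h$. If $K<K_0$, then w.h.p. there is no weakly stable state. If $K>K_0$, then $m\to r$ in probability, uniformly over such states.*

**Lemma 7.2.** *There is $\delta_1>0$ such that, w.h.p., every weakly stable state with $|m-r|\le\delta_1$ satisfies*
$$\|z-\tilde z\|\le C\big(\|\mathbf 1_{B(\tilde z)}\|+|\nu|+\|h-\kappa\omega\|\big).$$

*Proof.* Let $E$ denote the bracket on the right. Write $Z-\tilde Z=\mu+W$, where $\mu=m-m_\kappa$ and $W=P_0(z-\tilde z)$. We may assume that $|\mu|\le2\delta_1\le\delta/2$.

The function $z-\tilde\Phi(h,Z)$ is bounded by $2$ and vanishes outside $B(\tilde z)\cup\{|W|>\delta/2\}$. Therefore
$$z-\tilde z=I+J,\qquad I=\tilde\Phi(\kappa\omega,\tilde Z+\mu)-\tilde\Phi(\kappa\omega,\tilde Z),\qquad\|J\|\le C\lambda\|z-\tilde z\|+CE .$$

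Where $|\tilde Z_x-r|\le\delta_1$, we have $\operatorname{Re}I_x=\mu\,(\partial_m\operatorname{Re}\Phi(\kappa\omega_x,r)+O(\delta_1))$. The other vertices have density $O(\lambda^2/\delta_1^2)$, and there $|I_x|\le L|\mu|$. The derivatives average to $F'(r)+o(1)$. So, for small $\delta_1$, we have $|\operatorname{Re}\langle I\rangle|\le\frac{1+q}2|\mu|$.

Since $\mu=\langle z-\tilde z\rangle+\nu$, it follows that $|\mu|\le C(\|J\|+|\nu|)$. Finally,
$$\|z-\tilde z\|\le L|\mu|+\|J\|\le C\lambda\|z-\tilde z\|+CE,$$
and the first term on the right can be absorbed. ∎

We also need a pointwise comparison. Let $z'$ be the reference state for a vector $h'$ with $\max|h'_x|\le c_1$, and put $S'=\mathbf 1_{B(z')}+|\nu'|+|h-h'|$. Lemma 2.1(iii) gives $|z-z'|\le C_1(P|z-z'|+S')$ for a constant $C_1$. Iterating,
$$P^k|z-z'|\le C_1^t\,P^{k+t}|z-z'|+\sum_{j<t}C_1^{j+1}P^{k+j}S' .\tag{7.1}$$

The last tool counts occurrences of a pattern. A *pattern* of depth $D\le\ell$ is a function $\omega^*$, with values in $[-1,1]$, on the ball of radius $D$ in the $d$-regular tree.

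Balls of radius $k$ have at most $2d^k$ vertices. So we can greedily choose a set $\mathcal V$ of at least $n/(4d^{2D})$ *sites* $v$ whose radius-$D$ balls $U_v$ are disjoint trees. A site *carries* the pattern if $|\omega_x-\omega_x^*|\le\tau$ on $U_v$. These events are independent, with a common probability $p\ge(\tau/\Lambda)^{2d^D}$.

**Lemma 7.3.** *Suppose $p\ge n^{-1/10}$. Let the events $E_v$ be independent of $\omega|_{U_v}$, with failure probability at most $\varepsilon$ on average over $\mathcal V$. Call $v$ good if it carries the pattern and $E_v$ holds. Then, with probability at least $1-4\varepsilon-o(1)$, there are at least $pn/(16d^{2D})$ good sites.*

*Proof.* W.h.p. at least $p|\mathcal V|/2$ sites carry the pattern. The expected number of carriers at which $E_v$ fails is at most $\varepsilon p|\mathcal V|$. Apply Markov's inequality. ∎

We write $\omega^v$ for $\omega$ with its entries in $U_v$ resampled independently, and $z^v$ for the reference state for $\kappa\omega^v$. It has the same law as $\tilde z$ and is independent of $\omega|_{U_v}$. By (5.2), $|z^v-\tilde z|_2\le Cd^{D/2}$.

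## 8 Proof of Theorem 3.2(b)

Lemma 7.1(ii) covers $K<K_0$. After decreasing $R$ if necessary, we may therefore assume that $K_{R-1}<K<K_R$ with $R\ge1$. Take $\kappa_*=\kappa$, and choose $c_0$ and $\delta$ so that $R-1$ is admissible. Lemmas 5.1 and 5.2, together with (5.4), give
$$\mathbb P(x\in B(\tilde z))\le\rho:=\exp(-cd^R).$$
By Markov's inequality and Lemmas 7.1 and 7.2, w.h.p. every weakly stable state satisfies
$$\|z-\tilde z\|\le C(\rho^{1/4}+n^{-1/3}).\tag{8.1}$$

Use the pattern of depth $R$ that equals $1$ at the root and on $\lfloor d/2\rfloor$ of its branches, and equals $-1$ on the other branches. Let $\tau$ be a small constant. Then $p\ge\exp(-Ad^R)\ge n^{-1/10}$ for some $A=A(\tau)$.

Put $t=\lceil4Ad^R/\log d\rceil$. Then
$$(C_1\lambda)^{2t}\le\exp(-2Ad^R),\qquad C_1^t=\exp(o(d^R)),\qquad d^{R+1+t}\le n .$$
Let $E_v$ be the event that
$$|\nu^v|\le n^{-1/3},\qquad\sum_{j<t}P^{R+1+j}\mathbf 1_{B(z^v)}(v)\le\rho^{1/2},\qquad P^R|Z^v-r|(v)\le\lambda^{1/2}.$$
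Its probability tends to one, by Lemma 5.1 and Markov's inequality. So Lemma 7.3 supplies its stated number of good sites w.h.p.

Suppose that a weakly stable state $z$ exists. At a good site, apply (7.1) with $z'=z^v$ and $k=R+1$. Here $|h-\kappa\omega^v|\le2\cdot\mathbf 1_{U_v}+|\bar\omega|$. By (2.1), the contribution of $\mathbf 1_{U_v}$ is at most
$$C\sum_jC_1^{j}\lambda^{R+1+j}d^{R/2}=O(\lambda).$$
The remaining terms of the sum in (7.1) are $o(1)$. The first term in (7.1) is at most
$$C_1^t\|z-\tilde z\|+C_1^t\,\big|P_0^{R+1+t}|z-\tilde z|(v)\big|+CC_1^t\lambda^{R+1+t}d^{R/2}.$$
The two outer terms are $o(1)$, by (8.1) and the choice of $t$. The mean square of the middle term over the good sites is at most $64(C_1\lambda)^{2t}d^{2R}/p=o(1)$.

Hence some good site has $P^{R+1}|z-z^v|(v)=o(1)$, and therefore $P^R|Z-r|(v)=o(1)$. In particular, $|Z_x-r|$ has average $o(1)$ over the vertices at depth $R$.

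We now move towards the root using Lemma 2.1(iii). Since $\Phi(\pm\kappa,r)=e^{\pm i\alpha}$, the values of $z$ at depth $R$ equal $e^{\pm i\alpha}$ up to an average error $O(\tau)+o(1)$, where the sign is that of the branch.

The field at any shallower vertex is the average over its children, up to $O(1/d)$. Also $\Phi(\pm\kappa,e^{i\varphi})=e^{i(\varphi\pm\beta)}$. By induction, the values at depth $1$ equal $e^{\pm i(\alpha+(R-1)\beta)}$ up to an average error of the same order. Thus
$$\kappa(1-\tau)-o(1)\le|h_v|\le|Z_v|\le|\cos(\alpha+(R-1)\beta)|+O(\tau)+o(1).$$
But $K_{R-1}<K<K_R$ means that $0<\cos(\alpha+(R-1)\beta)<\sin\beta=\kappa$. For small $\tau$, this is a contradiction. ∎

## 9 Proof of Theorem 3.1(b)

We prove a statement that is robust to perturbations of the frequencies but holds only with probability $1/2$.

**Proposition 9.1.** *Let $n$ be large, $d\ge d_0$ and $K\in[K^\sharp,c\ell]$. With probability at least $1/2$, no vector $h$ with $\|h-\kappa\omega\|\le n^{-1/3}$ and $\max|h_x|\le2\kappa$ has a weakly stable locked state.*

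To deduce the theorem, take a $1/n$-net of the values of $\kappa$. By (3.1) with $u=n^{1/8}$, the following holds w.h.p. for every $\kappa$ in the net: $\omega$ lies within $|\cdot|_2$-distance $\Lambda n^{1/8}$ of a vector $\omega'$ for which the conclusion of the proposition holds. If $|\kappa'-\kappa|\le1/n$, then $h=\kappa'(\omega-\bar\omega)$ satisfies $\|h-\kappa\omega'\|\le n^{-1/3}$ and $\max|h_x|\le2\kappa$. Theorem 3.1(b) follows.

For the rest of the section put
$$M=\lceil4K\rceil,\qquad b=d-1,\qquad\tau=d^{-100M},\qquad t=d^{53M},\qquad N=19M .$$
We choose $c$ so that $100M\le\ell$, that is, $d^{100M}\le\log n$. We fix a small constant $\epsilon$, then $\delta$ with $5L\delta\le\epsilon/20$, and finally $K^\sharp$ and $d_0$ large. In particular $\kappa\le\epsilon$, and each of the finitely many factors $C^M$ below is at most $d^{M/10}$.

### 9.1 The pattern

The pattern has depth $D=50M$. It equals $1$ at the root and $0$ at depths $1$ to $M$.

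A vertex at depth $M+1-i$, for $0\le i\le M$, is said to have *level* $i$. The vertices of level $0$ are called *anchors*. We assign target phases as follows. At level $M$ put $\varphi_y=0$. If $y$ has level $i\ge1$, give its $b$ children the phases $\varphi_y+2\pi l/b^i$, for $0\le l<b$.

Number the generations of the subtree at an anchor $y$ by $j=1,2,\dots$, starting with $y$ itself. The pattern has the value $\omega_j^*=\sigma_y$ on generations $3M<j\le4M$, and vanishes on all other generations. To choose $\sigma_y$, define fluxes by
$$J_1^0=0,\qquad bJ^0_{j+1}=J^0_j+d\kappa\omega_j^* .$$
They satisfy $|J_j^0|\le2\kappa$, and they vanish for $j\le3M+1$. The total twist $\sum_{j=2}^N\arcsin J_j^0$ is odd and continuous in $\sigma_y$. At $\sigma_y=1$ it is at least $M\kappa>\pi$. We choose $\sigma_y\in[-1,1]$ so that the twist equals $\varphi_y$ modulo $2\pi$.

The pattern vanishes beyond depth $5M$. With tolerance $\tau$, it has probability $p\ge\exp(-d^{52M})\ge n^{-1/10}$.

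### 9.2 A comparison that does not amplify errors

At fixed degree, the factor $C_1^t$ in (7.1) is too large to single out one occurrence of so rare a pattern. We replace (7.1) by a monotone inequality that preserves small constants.

First we show that the reference phases are almost all small. Apply Lemmas 5.1 and 5.2 with $R=\lfloor\epsilon K/20\rfloor$, for which $\gamma_R\le\epsilon/4$. Let $z'$ be the reference state for $\kappa\omega$ or for $\kappa\omega\mathbf 1_{V\setminus U_v}$. With (5.4), we obtain
$$\mathbb P(|z_x'-1|>\epsilon/2)\le\exp(-d^{\epsilon K/100})\le d^{-2000M}.\tag{9.1}$$
Let $\Gamma(z',\epsilon)$ be the set of vertices having a neighbour $y$ with $|z_y'-1|>\epsilon$. It contains $B(z')$ whenever $|\nu'|\le\epsilon$.

For $Y:V\to[0,\infty)$ define
$$\mathcal MY(x)=\max\Big\{\sum_{y\sim x}w_yY_y:\ \sum_{y\sim x}w_y=1,\ |dw_y-1|\le\tfrac1{10}\Big\},\qquad\mathcal NY=\mathcal MY+C_2P(Y-\epsilon)_+ .$$
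The operator $\mathcal N$ is monotone and convex.

**Lemma 9.2.** *Write $z=\tilde ze^{i\psi}$ with $|\psi|\le\pi$. For a suitable constant $C_2$,*
$$|\psi|\le\mathcal N|\psi|+\pi\mathbf 1_{\Gamma(\tilde z,\epsilon)}+S_0,\qquad S_0=C_2(|\nu|+|h-\kappa\omega|).$$

*Proof.* Let $x\notin\Gamma(\tilde z,\epsilon)$, and let $\psi^\flat$ be $\psi$ truncated to $[-\epsilon,\epsilon]$. For $0\le s\le1$ put
$$e^{i\vartheta_y(s)}=\tilde z_ye^{is\psi_y^\flat}\quad(y\sim x),\qquad e^{i\vartheta(s)}=\Phi\Big(\kappa\omega_x,\frac1d\sum_{y\sim x}e^{i\vartheta_y(s)}\Big).$$
All these angles are $O(\epsilon)$. Differentiating $\sum_y\sin(\vartheta-\vartheta_y)=d\kappa\omega_x$ gives $\vartheta'=\sum_yw_y\psi^\flat_y$, where the weights $w_y$ are proportional to $\cos(\vartheta-\vartheta_y)$ and sum to one. For small $\epsilon$ this gives $|\vartheta(1)-\vartheta(0)|\le\mathcal M|\psi|(x)$.

At $s=0$ we have $|e^{i\vartheta(0)}-\tilde z_x|\le L|\nu|$. At $s=1$, Lemma 2.1(iii) gives
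$$|z_x-e^{i\vartheta(1)}|\le C\big(P(|\psi|-\epsilon)_+(x)+|h_x-\kappa\omega_x|\big).$$
The three estimates together prove the lemma. ∎

For $Y_0,S\ge0$, let $Y_{k+1}=\mathcal NY_k+S$, and write $\mathcal T(Y_0,S)=Y_t$.

**Lemma 9.3.** *If $\|Y_0\|+t\|S\|$ is smaller than a suitable constant, then*
$$\langle Y_t\rangle\le C(\|Y_0\|+t\|S\|),\qquad\|Y_t-\langle Y_t\rangle\|\le2^{-t}\|Y_0\|+2\|S\| .$$

*Proof.* Let $\mu_k=\langle Y_k\rangle$ and $\sigma_k=\|Y_k-\mu_k\|$. We always have $|\mathcal MY_k-PY_k|\le\frac1{10}P|Y_k-\mu_k|$. While $\mu_k\le\epsilon$, we also have $(Y_k-\epsilon)_+\le|Y_k-\mu_k|$. Hence
$$\sigma_{k+1}\le(\lambda+\tfrac1{10}+C_2\lambda)\sigma_k+\|S\|\le\tfrac12\sigma_k+\|S\|,\qquad\mu_{k+1}\le\mu_k+(\tfrac1{10}+C_2)\sigma_k+\|S\| .$$
Both bounds follow by induction, and the smallness assumption keeps $\mu_k\le\epsilon$. ∎

### 9.3 A site with quiet surroundings

**Lemma 9.4.** *With probability at least $1/2$, the following holds. For every $h$ as in Proposition 9.1 and every weakly stable state for $h$, there is a site $v$ with*
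$$|h-\kappa\omega^*|\le2\tau\ \text{ on }U_v,\qquad P^{20M}|z-1|(v)\le d^{-7M}.\tag{9.2}$$

*Proof.* **Step 1: good sites.** Let $z^0$ be the reference state for $h^0=\kappa\omega\mathbf 1_{V\setminus U_v}$, and let $Y^v=\mathcal T(0,3\pi\mathbf 1_{\Gamma(z^v,\epsilon/2)})$. Both are independent of $\omega|_{U_v}$. Let $E_v$ be the event that:

1. $|\nu^0|\le n^{-1/3}$ and $\sum_{k\le100M}P^k\mathbf 1_{B(z^0)}(v)\le\tau$;
2. $P^{20M}|z^0-1|(v)\le d^{-9M}$;
3. $P^{100M}Y^v(v)\le\tau$.

Condition 1 fails with small probability, by (5.4) and (9.1).

For condition 2, let $x$ lie within distance $20M$ of $v$. Then $h^0$ vanishes within distance $k=30M$ of $x$. Let $\Delta z$ and $\Delta Z$ be the moduli of the changes in $z^0$ and $Z^0$ when $\omega$ is replaced by $\omega'$. We have $\Delta Z\le P\Delta z+\langle\Delta z\rangle$ everywhere, and $\Delta z\le L\Delta Z$ on $U_v$. Iterating, and then using (2.1) and (5.2),
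$$\Delta Z_x\le L^k\big(P^k\Delta z(x)+k\langle\Delta z\rangle\big)\le d^{-10M}|\omega-\omega'|_2 .$$
Since $\operatorname{Im}Z_x^0$ has mean zero, (3.1) gives $\mathbb E|z_x^0-1|\le L\,\mathbb E|\operatorname{Im}Z^0_x|\le Cd^{-10M}$. So condition 2 fails with probability at most $Cd^{-M}$.

For condition 3, note that $Y^v$ has the same law as $Y=\mathcal T(0,3\pi\mathbf 1_{\Gamma(\tilde z,\epsilon/2)})$. By (9.1), outside an event of probability $d^{1-200M}$,
$$\|\mathbf 1_{\Gamma(\tilde z,\epsilon/2)}\|\le d^{-900M}.\tag{9.3}$$
When (9.3) holds, Lemma 9.3 gives $\langle Y\rangle\le d^{-800M}$. Then $P^{100M}Y$ exceeds $\tau$ on at most a fraction $4d^{-600M}$ of $\mathcal V$.

The average failure probability of $E_v$ is thus below $1/100$. By Lemma 7.3, with probability at least $1/2$ all of the following hold: there are at least $n_g=n\exp(-d^{52M})/(16d^{100M})$ good sites, (9.3) holds, $|\nu|\le n^{-1/3}$, and the conclusion of Lemma 7.2 holds. Fix such an outcome, a vector $h$, and a weakly stable state $z$ for $h$. Lemmas 7.1(i) and 7.2 give $\|\psi\|\le Cd^{-900M}$.

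**Step 2: choice of the site.** By (5.2), $\Gamma(\tilde z,\epsilon)\subset\Gamma(z^v,\epsilon/2)\cup X_v$ for a set $X_v$ with $|X_v|\le Cd^{50M+1}$. Put
$$Y'=\mathcal T(3|\psi|,3S_0),\qquad Y''_v=\mathcal T(0,3\pi\mathbf 1_{X_v}).$$
Lemma 9.2, monotonicity and convexity give, by induction on the $t$ steps,
$$|\psi|\le\tfrac13(Y'+Y^v+Y''_v).$$

By Lemma 9.3 and (2.1),
$$P^{100M}Y_v''(v)\le Ct(|X_v|/n)^{1/2}+C\lambda^{100M}|X_v|^{1/2}\le d^{-24M}.$$

The function $Y'$ does not depend on $v$. By Lemma 9.3, its mean is at most $\tau$, and $\|Y'-\langle Y'\rangle\|\le C(2^{-t}+n^{-1/3})$. So $P^{100M}Y'$ exceeds $2\tau$ at no more than
$$Cn\tau^{-2}(4^{-t}+n^{-2/3})\le n_g/4$$
vertices. Also, at most $2n^{1/3}\tau^{-2}d^{100M}\le n_g/4$ sites lie within distance $100M$ of a vertex with $|h_x-\kappa\omega_x|>\tau$.

Choose a good site $v$ outside both exceptional sets. It satisfies the first part of (9.2), and $P^{100M}|z-\tilde z|(v)\le d^{-24M}$.

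**Step 3: moving inwards.** By (2.1) and (5.2), $P^{100M}|\tilde z-z^0|(v)\le C^Md^{-25M}$. Within distance $100M$ of $v$ we have $|h-h^0|\le2\tau+\mathbf 1_T$, where $T$ is the ball of radius $5M$ about $v$. Apply (7.1) to $z^0$, starting from $k=20M$ and taking $80M$ steps. This gives
$$P^{20M}|z-z^0|(v)\le C^M\big(d^{-24M}+\tau+\lambda^{20M}|T|^{1/2}\big)\le C^Md^{-15M/2}.$$
Condition 2 completes the proof. ∎

### 9.4 The pattern cannot lock

It remains to show that (9.2) is impossible. The force exerted by a branch is described by the following functions, which are constructed in Appendix B. Put $\chi(J)=\sum_{j\ge1}\arcsin(Jb^{-j})$.

**Lemma 9.5.** *For large $d$, there are smooth $2\pi$-periodic real functions $g_i$ ($i\ge0$) and $H_i$ ($i\ge1$) with*
$$g_0(\xi)=\sin(\xi-\chi(g_0(\xi))),\qquad H_i(\xi)=\sum_{l=0}^{b-1}g_{i-1}\Big(\xi-\frac{2\pi l}{b^i}\Big),\qquad g_i(\xi)=H_i(\xi-\arcsin g_i(\xi)).$$
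*For $i\ge1$, the functions $|g_i|,|H_i|,|H_i'|,|H_i''|$ are at most $2^{-i-6}$.*

Let $y$ have level $i$ and parent $y'$, and put $\xi=\theta_{y'}-\varphi_y$. Let $Q_y$ be the part of $Q$ that comes from the edge $y'y$ and the edges below $y$.

**Claim.** *With $\eta_0=C^Md^{-3M}$ and $\eta_i=(Cd)^i\eta_0$, we have*
$$|\sin(\theta_{y'}-\theta_y)-g_i(\xi)|\le\eta_i .$$
*Moreover, there is a vector $u$, supported on $y'$ and on the subtree at $y$ down to depth $4M$, with $u_{y'}=1$ and $Q_y(u)\le g_i'(\xi)+\eta_i$.*

*Proof for anchors.* Let $J=\sin(\theta_{y'}-\theta_y)$ and $J_j=Jb^{1-j}+J_j^0$. Define a radial profile by
$$\theta^*_N=0,\qquad\theta^*_{j-1}=\theta_j^*+\arcsin J_j\quad(2\le j\le N),\qquad\theta_0^*=\theta_1^*+\theta_{y'}-\theta_y .$$
On generations $1\le j<N$, this profile solves (2.2) with right side $\kappa\omega_j^*$, and its local field has modulus at least $1/2$ and $a>0$. By the choice of $\sigma_y$,
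$$\theta_1^*=\varphi_y+\chi(J)+O(b^{-3M})\pmod{2\pi}.$$

Let $\Delta_j$ be the average of $|z-e^{i\theta_j^*}|$ over generation $j$, and put $\Delta_0=|z_{y'}-e^{i\theta_0^*}|=\Delta_1$. Generation $N$ lies at depth $20M$, where $P^{20M}(v,\cdot)=d^{-20M}$. So (9.2) gives
$$\Delta_N\le d^{20M}b^{1-N}d^{-7M}\le C^Md^{-5M}.$$
Lemma 2.1(iii) gives $\Delta_j\le C(\Delta_{j-1}/d+\Delta_{j+1}+\tau)$ for $1\le j<N$. When $d\ge4C^2$, induction on $j$ turns this into $\Delta_j\le2C\Delta_{j+1}+4C\tau$. Hence all the $\Delta_j$ are at most $C^Md^{-5M}$.

It follows that $\theta_{y'}-\theta_y=\xi-\chi(J)+O(C^Md^{-3M})$ modulo $2\pi$. Since $\chi'=O(1/d)$, we obtain $J=g_0(\xi)+O(C^Md^{-3M})$.

For the test vector, put
$$w=\cos(\theta_{y'}-\theta_y),\qquad w_j=b^{j-1}(1-J^2b^{2-2j})^{1/2},\qquad\Sigma=\sum_{j=2}^{3M+1}\frac1{w_j}=\chi'(J)+O(b^{-3M}).$$
Let $I=w/(1+w\Sigma)$. Let $u$ equal $u_j$ on generation $j$, where $u_j=0$ for $j>3M$ and $u_{j-1}-u_j=I/w_j$ for $2\le j\le3M+1$.

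Evaluated at the radial profile, the form equals $w(1-I\Sigma)^2+I^2\Sigma=I$. At the true state it differs from this by $O(\max_j\Delta_j)$. Finally,
$$g_0'(\xi)=\frac{\cos(\xi-\chi(g_0))}{1+\chi'(g_0)\cos(\xi-\chi(g_0))}=I+O(C^Md^{-3M}).$$
This proves the claim at level $0$.

*Proof for level $i\ge1$.* All the errors below are small, since $\eta_M\le C^Md^{-2M}$. Equation (2.2) at $y$ and the claim for the children of $y$ give
$$J:=\sin(\theta_{y'}-\theta_y)=H_i(\theta_y-\varphi_y)+O(d\eta_{i-1}).$$
So $|J|\le1/5$, and $w=\cos(\theta_{y'}-\theta_y)$ satisfies $|w|\ge0.9$.

Join the test vectors of the children into a single vector $u$, with $u_y=1$ and $u=0$ outside the subtree at $y$. Put $H'=H_i'(\theta_y-\varphi_y)$. Weak stability gives
$$0\le Q(u)\le w+H'+b\eta_{i-1}\le w+\tfrac15 .$$
This rules out $w\le-0.9$. Thus $\theta_y-\varphi_y=\xi-\arcsin J$ modulo $2\pi$, and so $J=g_i(\xi)+O(d\eta_{i-1})$.

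Now multiply $u$ by $w/(w+H')$ and set $u_{y'}=1$. The resulting vector satisfies
$$Q_y(u)\le\frac{wH'}{w+H'}+O(d\eta_{i-1})=g_i'(\xi)+O(d\eta_{i-1}),$$
where the equality follows by differentiating the definition of $g_i$. This proves the claim. ∎

The children of the root have level $M$. Equation (2.2) at $v$ therefore gives
$$\frac4M-2\tau\le\kappa-2\tau\le h_v\le2^{-M-6}+\eta_M,$$
which is false. This contradiction proves Proposition 9.1, and with it Theorem 3.1. ∎

## 10 Discussion

We have shown that on sparse regular networks the critical coupling is set by rare frequency patterns, which neither the continuum equation nor the cut condition can see. When no weakly stable state exists, every locked state has an unstable direction. The centre-stable manifold theorem then implies that only a null set of initial phases converges to a locked state, as recalled in [1]. The divergence is very slow, because the pattern used at coupling $K$ is expected to appear only when $n$ is doubly exponential in $K$. This is consistent with simulations that find robust locking.

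Several questions remain open.

- The constants in Theorem 3.1 do not match, and part (b) says nothing about $K<K^\sharp$. Since $K_R\sim2R/\pi$, we expect $K_{\mathrm{crit},n}\sim2\ell/\pi$ whenever both $d$ and $\ell$ tend to infinity.
- We have not located the threshold inside the windows $d^R\asymp\log n$, or treated irregular graphs such as sparse Erdős–Rényi networks.
- Small degrees may behave differently, since random cubic graphs have nontrivial stable states even for identical oscillators [4, 5].
- It is natural to ask whether all but a small fraction of the oscillators still share one mean frequency when full locking fails.

## Appendix A. Proof of Lemma 7.1

(i) We use the test functions of [19, 14]. Apply Lemma 2.1(i) with $u=\cos\theta$ and with $u=\sin\theta$, and add the results. This gives
$$\langle a\rangle\ge\langle\cos^2\theta\rangle^2+\langle\sin^2\theta\rangle^2-\lambda\ge\tfrac12-\lambda .$$
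We also have $\langle a\rangle=\langle\bar zPz\rangle\le m^2+\lambda$, so $m\ge1/2$. On the other hand, $a_x\ge|Z_x|-|h_x|$ gives $\langle a\rangle\ge m-\max|h_x|$. Therefore $m(1-m)\le\lambda+\max|h_x|$, which proves (i).

(ii) It suffices to consider a deterministic sequence of frequency vectors whose empirical laws converge to the law of $\omega_x$, together with weakly stable states for them. Pass to a subsequence along which $m\to m_\infty$ and the empirical law of $(h,Z,z)$ converges.

Since $\|Z-m\|\le\lambda\to0$, the limit law is that of a triple $(\kappa\omega_x,m_\infty,e^{i\vartheta})$, with $m_\infty\sin\vartheta=\kappa\omega_x$ and $m_\infty\cos\vartheta\ge0$. Hence $s=\kappa/m_\infty\le1$ and $m_\infty=\mathbb E\cos\vartheta=\varrho(s)$. Thus $s\varrho(s)=\kappa$, which forces $K\ge K_0$.

Now let $K>K_0$, and test Lemma 2.1(i) with $u=\sin\theta/((\cos\theta)_++\varepsilon)$. Put $I_\varepsilon=\mathbb E[\sin^2\vartheta/(\cos\vartheta+\varepsilon)]$. In the limit we get
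$$I_\varepsilon^2\le m_\infty\mathbb E[u^2\cos\vartheta]\le m_\infty I_\varepsilon .$$
Letting $\varepsilon\downarrow0$ gives $\mathbb E[\sin^2\vartheta/\cos\vartheta]\le\varrho(s)$, which says that $(s\varrho)'(s)\ge0$. By strict concavity $s=s(K)$, and so $m_\infty=r$. ∎

## Appendix B. Proof of Lemma 9.5

Put $y_i=\frac12+2^{-i-1}$. We show by induction that $g_i$ is holomorphic on the strip $|\operatorname{Im}\xi|<y_i$, and that it is odd, real on $\mathbb R$, bounded by $2$, and $2\pi/b^i$-periodic.

On the disc $|g|\le2$, both $\chi$ and $\chi'$ are $O(1/b)$. Since $\cosh1<2$, the map $g\mapsto\sin(\xi-\chi(g))$ is a contraction of this disc when $|\operatorname{Im}\xi|<1$. Its fixed point is $g_0$, and it has the stated properties by uniqueness.

Suppose that $g_{i-1}$ has been constructed. Its Fourier coefficients satisfy $\hat g(0)=0$ and $|\hat g(k)|\le2e^{-|k|y_{i-1}}$, and they vanish unless $b^{i-1}$ divides $k$. Summing the $b$ translates keeps only the multiples of $b^i$:
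$$H_i(\xi)=b\sum_{k\in b^i\mathbb Z\setminus\{0\}}\hat g(k)e^{\mathrm ik\xi}.$$
On the strip $|\operatorname{Im}\xi|\le y_{i-1}-2^{-i-2}$, the function $H_i$ and its first two derivatives are therefore bounded by
$$4b\sum_{k\ge1}(kb^i)^2\exp\big(-k(b/2)^i/4\big).$$
For large $b$, this is at most $2^{-i-6}$ for all $i\ge1$.

For $|\operatorname{Im}\xi|<y_i$, the map $g\mapsto H_i(\xi-\arcsin g)$ is then a contraction of the disc $|g|\le2^{-i-6}$. Its fixed point $g_i$ is holomorphic, and it inherits oddness, reality and periodicity from $H_i$. ∎

## References

1. P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz and A. Townsend. Expander graphs are globally synchronizing. *Adv. Math.* 488:110773, 2026.
2. J. Bramburger and M. Holzer. Capturing the critical coupling of large random Kuramoto networks with graphons. arXiv:2503.01589, 2025.
3. A. Broder, A. Frieze, S. Suen and E. Upfal. Optimal construction of edge-disjoint paths in random graphs. *SIAM J. Comput.* 28, 1998.
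4. C. Carvallo, P. Groisman and D. Mitsche. Random 3-regular graphs are not globally synchronizing. arXiv:2610.09135, 2026.
5. M. J. Colbrook and G. Stepaniants. Numerical linear algebra, explained: twenty problem resolutions. arXiv:2611.40370, 2026.
6. N. Cook, L. Goldstein and T. Johnson. Size biased couplings and the spectral gap for random regular graphs. *Ann. Probab.* 46, 2018.
7. F. Dörfler and F. Bullo. On the critical coupling for Kuramoto oscillators. *SIAM J. Appl. Dyn. Syst.* 10, 2011.
8. F. Dörfler, M. Chertkov and F. Bullo. Synchronization in complex oscillator networks and smart grids. *Proc. Natl. Acad. Sci.* 110, 2013.
9. G. B. Ermentrout. Synchronization in a pool of mutually coupled oscillators with random frequencies. *J. Math. Biol.* 22, 1985.
10. C. Florescu, R. Kyng, M. Probst Gutenberg and S. Sachdeva. Optimal electrical oblivious routing on expanders. arXiv:2406.07252, 2024.
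11. J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* 195, 2008.
12. S.-Y. Ha and S. W. Ryoo. Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model. arXiv:2004.05252, 2020.
13. S. Jafarpour and F. Bullo. Synchronization of Kuramoto oscillators via cutset projections. arXiv:1711.03711, 2017.
14. M. Kassabov, S. H. Strogatz and A. Townsend. A global synchronization theorem for oscillators on a random graph. *Chaos* 32, 2022.
15. J. Kelner and P. Maymounkov. Electric routing and concurrent flow cutting. arXiv:0909.2859, 2009.
16. Y. Kuramoto. *Chemical Oscillations, Waves, and Turbulence.* Springer, 1984.
17. M. Ledoux. *The Concentration of Measure Phenomenon.* American Mathematical Society, 2001.
18. S. Ling. On the critical coupling of the finite Kuramoto model on dense networks. arXiv:2004.03202, 2020.
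19. S. Ling, R. Xu and A. S. Bandeira. On the landscape of synchronization networks: a perspective from nonconvex optimization. *SIAM J. Optim.* 29, 2019.
20. B. D. McKay, N. C. Wormald and B. Wysocka. Short cycles in random regular graphs. *Electron. J. Combin.* 11, 2004.
21. R. E. Mirollo and S. H. Strogatz. The spectrum of the locked state for the Kuramoto model of coupled oscillators. *Physica D* 205, 2005.
22. E. Niebur, H. G. Schuster, D. M. Kammen and C. Koch. Oscillator-phase coupling for different two-dimensional network connectivities. *Phys. Rev. A* 44:6895, 1991.
23. J. G. Restrepo, E. Ott and B. R. Hunt. Onset of synchronization in large networks of coupled oscillators. *Phys. Rev. E* 71, 2005.
24. S. H. Strogatz and R. E. Mirollo. Phase-locking and critical phenomena in lattices of coupled nonlinear oscillators with random intrinsic frequencies. *Physica D* 31, 1988.
25. K. Tikhomirov and P. Youssef. The spectral gap of dense random regular graphs. *Ann. Probab.* 47, 2019.
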